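# Claw Packings and the Standard SDP Break the Factor-2 Barrier for Cluster Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact solvers for Cluster Editing prune their search with packings of induced stars. Packings of induced three-vertex paths can be a factor 2 below the optimum, and so can the standard linear program. To our knowledge, no guarantee below 2 was known for stars either. We prove that the optimum is at most 1.95 times the value of a maximum fractional packing of induced stars with two or three leaves. The proof is a quadratic-time rounding with two pivots per cluster. It yields a $(1.95+\varepsilon)$-approximation in $O(\varepsilon^{-2}n^4\log n)$ time, together with a packing that certifies the ratio. The same method shows that the standard semidefinite relaxation has integrality gap at most 1.98. This answers a question of Cao, Cohen-Addad, Lee, Li, Newman, and Vogl (STOC 2024), who asked whether this gap is below 2. Neither proof uses preclustering, a hierarchy of relaxations, or computer verification.

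## 1 Introduction

Cluster Editing, also known as Correlation Clustering on complete graphs, asks for the fewest edge deletions and additions that turn a graph into a disjoint union of cliques. Branch-and-bound solvers for it rely on lower bounds from packings of induced $P_3$s and induced stars [5]. Froese, Kellerhals, Sommer, Sorge, and Suchý [13] asked why these solvers work so well. They found the packing bounds to be nearly tight on benchmark data, and they gave fixed-parameter algorithms for the excess over a packing combined with the number of deletions. We study the underlying worst-case question: how far can these lower bounds be from the optimum, and are stars provably better than paths?

For paths, the factor 2 is a barrier. The optimum is at most 2.4 times the fractional $P_3$-packing number [7] and at most 2.06 times the value of the stronger standard LP [9]. Neither factor can be lowered below 2 [8]. Stars give further valid inequalities, which go back to Grötschel and Wakabayashi [17], but we know of no rounding that exploits them. The other classical strengthening is the standard SDP. Cao et al. [6] showed that its integrality gap is at least 1.5 and left open whether it is below 2.

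Heavier tools do break the barrier. Cohen-Addad, Lee, and Newman [11] obtained the ratio $1.994+\varepsilon$ from $O(1/\varepsilon^2)$ rounds of the Sherali–Adams hierarchy. Preclustering and the exponential-size cluster LP then gave the ratios 1.73 [10], 1.485 [6], and 1.3865 [14], each up to an additive $\varepsilon$. Azizeddin and Kipouridis [3] recently reached $4/3-10^{-63}$. Local search also beats 2 [12]. The running times of these methods are exponential in a power of the inverse accuracy. We do not improve the best known ratio. We show that the factor 2 is already beaten by two small classical relaxations, one of which is the fractional form of the bound that solvers use.

**Organization and results.** Section 2 defines the lower bounds, and Section 3 develops a rounding scheme common to both results. In Section 4 we prove that the optimum is at most 1.95 times the fractional packing bound from $P_3$s and claws (Theorem 5). The bound carries over to every relaxation that is exact on induced subgraphs with at most four vertices. It also gives a ratio below 2 in time polynomial in both $n$ and $1/\varepsilon$ (Corollary 9). In Section 5 we bound the integrality gap of the standard SDP by 1.98 (Theorem 10). Section 6 lists open questions. Three elementary inequalities, marked with $\star$, are proved in the appendix.

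We use the pivoting framework and triple-by-triple accounting of Ailon, Charikar, and Newman [2]. Adding nonnegative quadratic forms to this accounting is an idea from [6, 14]. Correlating the neighbors of the pivot is an idea from [11], where a hierarchy supplies the correlations. Our new ingredient is a source of correlations that needs no hierarchy: a second pivot for claws, and a hyperplane through the pivot vector for the SDP.

## 2 Preliminaries

Let $G=(V,E)$ be a graph with $n$ vertices. The *cost* of a partition of $V$ is the number of edges between parts plus the number of nonedges inside parts. The minimum cost is $\operatorname{opt}(G)$. We write $v\sim w$ if $vw\in E$ **or** $v=w$, and call $v$ and $w$ *adjacent* in both cases. Thus $N[u]=\{v: v\sim u\}$.

**Packings.** An induced star with $j\ge2$ leaves needs $j-1$ edits, and we call $j-1$ its *value*. The star is a $P_3$ for $j=2$ and a *claw* for $j=3$. A *fractional packing* gives nonnegative weights to induced stars such that every vertex pair lies in stars of total weight at most 1. Let $\operatorname{lb}_{\rm star}(G)$ be the maximum weighted sum of values. Define $\operatorname{lb}_{P_3}(G)$ by allowing only $P_3$s, and $\operatorname{lb}_{\rm claw}(G)$ by allowing only $P_3$s and claws. Then
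$$\operatorname{lb}_{P_3}\le\operatorname{lb}_{\rm claw}\le\operatorname{lb}_{\rm star}\le\operatorname{opt}.$$

A *claw cover* is a map $x\colon\binom V2\to[0,1]$ whose sum is at least 1 over the three pairs of every induced $P_3$, and at least 2 over the six pairs of every induced claw. We write $|x|$ for the sum over all pairs and put $x_{vv}=0$.

**Observation 1.** *The minimum of $|x|$ over all claw covers is $\operatorname{lb}_{\rm claw}(G)$.*

*Proof.* Without the constraints $x\le1$, this is LP duality. Truncating values at 1 preserves feasibility, because every pair of a claw is avoided by some induced $P_3$ of that claw. ∎

**Observation 2.** *The supremum of $\operatorname{opt}/\operatorname{lb}_{P_3}$ is at least $2$, and that of $\operatorname{opt}/\operatorname{lb}_{\rm star}$ is at least $3/2$. For integral star packings the ratio can be $2$.*

*Proof.* The graph $K_{1,t}$ has $\operatorname{opt}=t-1$ and $\operatorname{lb}_{P_3}\le t/2$.

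In $K_{t,t}$, a cluster with $i$ and $j$ vertices on the two sides saves $ij-\binom i2-\binom j2\le(i+j)/2$ edits compared with deleting every edge. So $\operatorname{opt}\ge t^2-t$. A star with $j$ leaves occupies $\binom{j+1}2\ge3(j-1)$ pairs, so $\operatorname{lb}_{\rm star}\le\frac13\binom{2t}2$.

Finally, $C_4$ has $\operatorname{opt}=2$, and any two of its induced $P_3$s share a pair. ∎

A guarantee below 2 therefore needs both larger stars and fractional weights.

**The standard SDP.** This relaxation chooses unit vectors $e_v$ whose inner products $y_{vw}=\langle e_v,e_w\rangle$ satisfy
$$y_{vw}\ge0\quad\text{and}\quad y_{uv}+y_{uw}-y_{vw}\le1\qquad\text{for all }u,v,w.$$
It minimizes $|x|$, where $x_{vw}=1-y_{vw}$ if $v\sim w$ and $x_{vw}=y_{vw}$ otherwise.

Claw covers and SDP solutions remain feasible when restricted to induced subgraphs.

## 3 Pivoting with Perturbed Probabilities

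Fix $x\colon\binom V2\to[0,1]$ and $\beta\in(0,1]$. We aim for a partition of cost at most $2\beta|x|$. Put $b_{vw}=\beta x_{vw}$, and define $p,c,d$ as follows.

| | $p_{vw}$ | $c_{vw}$ | $d_{vw}$ |
|---|---|---|---|
| $v\sim w$ | $1-b_{vw}$ | $1-2b_{vw}$ | $2-2b_{vw}$ |
| $v\not\sim w$ | $b_{vw}$ | $-2b_{vw}$ | $-1-2b_{vw}$ |

For $\beta=1$, the numbers $p_{uv}$ are the probabilities used in [2]. Related rules for covers of $P_3$s appear in [1, 7].

**Construction 1 (Rounding scheme).** Repeat the following steps on the remaining graph until no vertex is left.

1. Choose a uniformly random *pivot* $u$.
2. Draw a random vector $P\in[0,1]^V$ with $\mathbb E[P_v\mid u]=p_{uv}$ for all $v$, and with $P_v=p_{uv}$ for $v\notin N[u]$.
3. Put each vertex $v$ into $C$ independently with probability $P_v$. Output the cluster $C$ and remove it. ⋄

Since $p_{uu}=1$, the cluster contains its pivot. The two applications differ only in $\beta$ and in Step 2.

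Sums over vertices always range over *ordered tuples with repetitions allowed*. For the current graph, let
$$\Psi(P)=\frac12\sum_{v,w}\bigl(c_{vw}(P_v+P_w)-d_{vw}P_vP_w\bigr).$$

**Lemma 3.** *If $\mathbb E\,\Psi(P)\le0$ for every nonempty induced subgraph, then Construction 1 has expected cost at most $2\beta|x|$.*

*Proof.* Give each pair $vw$ the budget $2b_{vw}$, released when the first of its vertices is removed. Consider a pair of distinct vertices. Its cost in the current round minus its released budget is $c_{vw}$ if exactly one vertex enters $C$. It is $2c_{vw}-d_{vw}$ if both enter, and $0$ if neither does.

Given $P$, the expected total of these differences is thus the off-diagonal part of $\Psi(P)$. The diagonal terms are $P_v-P_v^2\ge0$. So in each round the expected cost is at most the expected released budget. The total budget is $2\beta|x|$. ∎

Define
$$\varphi_u(v,w)=c_{vw}(p_{uv}+p_{uw})-d_{vw}p_{uv}p_{uw},\qquad \Gamma_u(v,w)=\operatorname{Cov}(P_v,P_w\mid u).$$
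Note that $\Gamma_u(v,w)=0$ unless $v,w\in N[u]$. If the current graph has $n$ vertices, then
$$2n\,\mathbb E\,\Psi(P)=\sum_{u,v,w}\bigl(\varphi_u(v,w)-d_{vw}\Gamma_u(v,w)\bigr).\tag{1}$$

For a function $g_u(v,w)$ that is symmetric in $v$ and $w$, we call $g_u(v,w)+g_v(u,w)+g_w(u,v)$ its *triple sum*. The triple sums add up to $3\sum_{u,v,w}g_u(v,w)$. To bound (1), we may therefore replace its summand by any function whose triple sums are at least as large.

**Lemma 4.** *Let $\Phi$ be the triple sum of $\varphi$ at $(u,v,w)$, and let $b_1,b_2,b_3$ be the values of $b$ on the three pairs.*

1. *If all three pairs are adjacent, then $\Phi=-2\,g(b_1,b_2,b_3)$, where*
$$g(b_1,b_2,b_3)=b_1b_2(1-b_3)+b_1b_3(1-b_2)+b_2b_3(1-b_1).$$
2. *If exactly pairs 1 and 2 are adjacent, then, with $p_i=1-b_i$,*
$$\Phi=B(b_1,b_2,b_3):=5p_1p_2-p_1-p_2-2b_3(1+p_1p_2).$$
3. *If only pair 1 is adjacent, then $\Phi=-b_1(b_2+b_3)-(2+2b_1)b_2b_3$.*
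4. *If no pair is adjacent, then $\Phi\le-(b_1b_2+b_1b_3+b_2b_3)$.*

*Proof.* Let $p_1,p_2,p_3$ be the values of $p$ on the three pairs. Pair 3 contributes $(2p_3-1)(p_1+p_2)-2p_1p_2p_3$ if it is adjacent, and $-2p_3(p_1+p_2)+(1+2p_3)p_1p_2$ otherwise. The other pairs are symmetric. Adding the three contributions gives the first three formulas. In the last case it gives $-3(b_1b_2+b_1b_3+b_2b_3)+6b_1b_2b_3$, and $b_1b_2b_3\le b_ib_j$ for all $i\neq j$. ∎

Only case 2 can be positive. In that case the three vertices are distinct and induce a $P_3$. We will also use the equivalent form
$$B=3-4(b_1+b_2+b_3)+5b_1b_2+2b_3(b_1+b_2-b_1b_2).\tag{2}$$

## 4 Packings of $P_3$s and Claws

**Theorem 5.** *Every graph satisfies $\operatorname{opt}(G)\le1.95\operatorname{lb}_{\rm claw}(G)$. Given a claw cover $x$, a partition of expected cost at most $1.95|x|$ can be sampled in $O(n^2)$ time. A partition of cost at most $1.95|x|$ can be found deterministically in polynomial time.*

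To see the idea, take $\beta=1$, and let $x$ be $1/2$ on edges and $0$ on nonedges. By Lemma 4, each edge in the neighborhood of the pivot gains $1/4$ and each nonedge loses $1/4$. If $x$ is a claw cover, then the complement of the neighborhood is triangle-free. By Mantel's theorem, the gains pay for the losses.

To obtain a strict gain, choose a second pivot in the neighborhood. Its nonneighbors there form a clique, so it pays to correlate them. The following construction is a fractional version of this idea.

Set $\beta=0.975$. For $u\sim v$, let $m_{uv}=\min\{b_{uv},1-b_{uv}\}$.

**Construction 2 (Second pivot).** Given the pivot $u$, define for $v,w\in N[u]$
$$\xi_{vw}=\begin{cases}-1&\text{if }v\sim w,\\[2pt] \max\bigl\{-1,\ \tfrac{5}{1.63}\,(1.3-b_{uv}-b_{uw}-2b_{vw})\bigr\}&\text{otherwise.}\end{cases}$$
Choose $z\in N[u]$ with probability proportional to $m_{uz}$, and an independent uniform sign $\tau\in\{-1,1\}$. For $v\in N[u]$, set
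$$P_v=p_{uv}+0.6\,\tau\,m_{uv}\,\xi_{vz}.$$
If all $m_{uz}$ are zero, set $P_v=p_{uv}$. ⋄

If $v\not\sim w$, then the $P_3$ constraint gives $b_{uv}+b_{uw}+b_{vw}\ge0.975$, so $\xi_{vw}\le5\cdot0.325/1.63<1$. Thus $|\xi|\le1$, and $P$ is a valid choice for Step 2. For $v,w\in N[u]$ we have
$$\Gamma_u(v,w)=0.36\,m_{uv}m_{uw}R_{vw},\qquad R_{vw}:=\mathbb E_z[\xi_{vz}\xi_{wz}]\in[-1,1].$$
We take $R=0$ if all $m_{uz}$ vanish. Both $\xi$ and $R$ depend on the pivot $u$.

We need one inequality for triangles, one for $P_3$s, and one for triples inside a neighborhood. In the first two, $m_i=\min\{b_i,1-b_i\}$.

**Lemma 6.** *For $b_1,b_2,b_3\in[0,1]$ we have $g(b_1,b_2,b_3)\ge g(m_1,m_2,m_3)$.*

*Proof.* Put $\bar m_i=1-m_i\ge m_i$, so that $g(m)=m_1m_2\bar m_3+m_1\bar m_2m_3+\bar m_1m_2m_3$. Up to symmetry there are four cases.

- If no $b_i$ exceeds $1/2$, then $g(b)=g(m)$.
- If only $b_3$ does, then $g(b)-g(m)=(\bar m_3-m_3)(m_1\bar m_2+\bar m_1m_2-m_1m_2)\ge0$.
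- If only $b_2$ and $b_3$ do, then $g(b)-g(m)=\bar m_1(\bar m_2\bar m_3-m_2m_3)\ge0$.
- If all do, then $g(b)=m_1\bar m_2\bar m_3+\bar m_1\bar m_2m_3+\bar m_1m_2\bar m_3$, which dominates $g(m)$ term by term. ∎

**Lemma 7 ($\star$).** *If $b_1,b_2,b_3\in[0,1]$ and $b_1+b_2+b_3\ge0.975$, then*
$$B(b_1,b_2,b_3)+(0.09+0.72b_3)m_1m_2-0.3b_3(m_1+m_2)\le5m_1m_2(1.3-b_1-b_2-2b_3).$$

The next lemma is the only place where claws are used. Let $k_{vw}=0.91$ if $v\sim w$, and $k_{vw}=1.63$ otherwise.

**Lemma 8.** *Fix a pivot $u$ and vertices $v,w,z\in N[u]$. Let $\xi_i$ and $k_i$, for $i=1,2,3$, be the values on the three pairs of $(v,w,z)$. Then*
$$T:=k_1(\xi_1+\xi_2\xi_3)+k_2(\xi_2+\xi_1\xi_3)+k_3(\xi_3+\xi_1\xi_2)\le0.$$

*Proof.* If $\xi_3=-1$, then
$$T=k_3(\xi_1\xi_2-1)+(k_1-k_2)(\xi_1-\xi_2).$$
This is nonpositive when $k_1=k_2$. After renumbering, this settles the cases of one or three adjacent pairs. It also settles the case in which no pair is adjacent and some $\xi_i$ equals $-1$. If exactly pairs 2 and 3 are adjacent, the formula gives $T=(0.72-0.91)(1+\xi_1)\le0$.

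It remains to treat the case in which no pair is adjacent and all $\xi_i>-1$. Then $u,v,w,z$ induce a claw. If $X\ge2$ is the sum of $x$ over its six pairs, then
$$S:=\xi_1+\xi_2+\xi_3=\tfrac5{1.63}(3.9-1.95X)\le0.$$
Also $S\ge-3$. Hence $T\le1.63\,(S+S^2/3)\le0$. ∎

*Proof of Theorem 5.* We show that (1) is nonpositive by adding a sum of squares twice.

**Reduction to one neighborhood.** Let $a_{uv}=0.3m_{uv}$ if $u\sim v$, and $a_{uv}=-b_{uv}$ otherwise. Adding $\sum_u(\sum_va_{uv})^2\ge0$ to (1) changes its summand to
$$\varphi_u(v,w)-d_{vw}\Gamma_u(v,w)+a_{uv}a_{uw}.$$
We bound the triple sums of this function, following the cases of Lemma 4.

- *No adjacent pair.* The added terms sum to $b_1b_2+b_1b_3+b_2b_3$, so the triple sum is nonpositive.
- *One adjacent pair.* The added terms sum to at most $b_2b_3$, so the triple sum is nonpositive.
- *A $P_3$ with center $u$.* The triple sum is
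$$B+0.09m_1m_2-0.3b_3(m_1+m_2)+0.36(1+2b_3)m_1m_2R_{vw}.$$
By $R_{vw}\le1$ and Lemma 7, this is at most $m_1m_2(1.63\,\xi_{vw}+0.36R_{vw})$.
- *Three adjacent pairs.* By Lemma 6, the triple sum is at most the triple sum of
$$m_{uv}m_{uw}\bigl(-2(1-m_{vw})+0.09-0.36(2-2b_{vw})R_{vw}\bigr).$$
Since $|1-2b_{vw}|=1-2m_{vw}$ and $|R_{vw}|\le1$, the bracket is at most $-0.91-0.36R_{vw}$.

Let $h_{vw}=-0.91-0.36R_{vw}$ for $v\sim w$, and $h_{vw}=1.63\,\xi_{vw}+0.36R_{vw}$ otherwise. We have shown that
$$2n\,\mathbb E\,\Psi(P)\le\sum_uL_u,\qquad L_u:=\sum_{v,w\in N[u]}m_{uv}m_{uw}h_{vw}.$$

**Inside one neighborhood.** Fix $u$ and let $M=\sum_{v\in N[u]}m_{uv}$. If $M=0$, then $L_u=0$. Otherwise, as in Goodman's triangle count [16], we add a square of signed degrees:
$$1.27\sum_{v,w\in N[u]}m_{uv}m_{uw}R_{vw}=1.27\,\mathbb E_z\Bigl(\sum_{v\in N[u]}m_{uv}\xi_{vz}\Bigr)^2\ge0.$$
For both kinds of pairs, $h_{vw}+1.27R_{vw}=k_{vw}(\xi_{vw}+R_{vw})$. Therefore
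$$L_u\le\frac1M\sum_{v,w,z\in N[u]}m_{uv}m_{uw}m_{uz}\,k_{vw}(\xi_{vw}+\xi_{vz}\xi_{wz}).$$
Averaging over the cyclic shifts of $(v,w,z)$ and applying Lemma 8 gives $L_u\le0$.

The argument applies to every induced subgraph. By Lemma 3, the expected cost is at most $1.95|x|$. Observation 1 gives the bound on $\operatorname{opt}(G)$.

**Running time.** A round needs $\xi_{vz}$ only for the chosen $z$, so it takes $O(n)$ time. To derandomize a round, list the at most $2n^2$ possible vectors $P$ and take one with $\Psi(P)\le0$. Then fix $C$ by the method of conditional expectations. ∎

**Corollary 9.** *For $0<\varepsilon\le1$, a randomized $O(\varepsilon^{-2}n^4\log n)$-time algorithm finds, with high probability, a partition and a fractional star packing such that the cost of the partition is at most $1.95+\varepsilon$ times the value of the packing.*

*Proof.* Koufogiannakis and Young [18] consider an explicit packing LP with $N$ nonzero entries and its covering dual. With high probability, they compute feasible solutions whose values differ by a factor of at most $1+\delta$, in $O(\delta^{-2}N\log N)$ time. Here $N=O(n^4)$. Take $\delta=\varepsilon/5$, truncate the cover at 1, and round it $O(\delta^{-1}\log n)$ times. By Markov's inequality, with high probability the best partition has cost at most $1.95(1+\delta)|x|$. Finally, $1.95(1+\delta)^2\le1.95+\varepsilon$. ∎

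## 5 The Standard SDP

**Theorem 10.** *Every feasible solution of the standard SDP can be rounded in randomized polynomial time to a partition of expected cost at most $1.98|x|$. In particular, the integrality gap is at most $1.98$.*

This does not follow from Theorem 5. The SDP allows $x=1/2$ on the edges of a claw and $x=0$ on its nonedges. In that solution, however, the leaf vectors have negative inner products once the center vector is projected out. We turn these into negative correlations.

Set $\beta=0.99$. For a pivot $u$ and $v\in N[u]$, write
$$y_v=y_{uv},\qquad x_v=1-y_v,\qquad \mu_v=\min\{x_v,y_v\},\qquad s_v=\sqrt{1-y_v^2}.$$
The vector $\tilde e_v=e_v-y_ve_u$ has length $s_v$, and
$$K_{vw}:=\langle\tilde e_v,\tilde e_w\rangle=y_{vw}-y_vy_w.$$

**Construction 3 (Hyperplane through the pivot).** Given $u$, draw a standard Gaussian vector $\gamma$. For $v\in N[u]$, set
$$P_v=p_{uv}+\beta\mu_v\operatorname{sgn}\langle\gamma,\tilde e_v\rangle.\qquad\diamond$$

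This is a valid choice for Step 2, because $\beta\mu_v\le\min\{p_{uv},1-p_{uv}\}$. A random hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$ [15]. Hence
$$\Gamma_u(v,w)=\beta^2\mu_v\mu_wA_{vw},\qquad A_{vw}=\frac2\pi\arcsin\frac{K_{vw}}{s_vs_w}.$$
If $s_vs_w=0$, then $\mu_v\mu_w=K_{vw}=0$, and we put $A_{vw}=0$. The analysis uses the weights
$$\omega_v=\begin{cases}x_v(3-2x_v)&\text{if }x_v\le1/2,\\ 4x_v(1-x_v)&\text{if }x_v\ge1/2,\end{cases}$$
which lie in $[0,1]$.

**Lemma 11 ($\star$).** *For all $v,w\in N[u]$,*
$$\omega_v\omega_wK_{vw}\le2y_{vw}(x_vx_w+\mu_v\mu_wA_{vw}).$$

**Lemma 12 ($\star$).** *For all nonadjacent $v,w\in N[u]$,*
$$B(\beta x_v,\beta x_w,\beta y_{vw})+\beta^2\bigl((1+2\beta y_{vw})\mu_v\mu_wA_{vw}+\omega_v\omega_wK_{vw}\bigr)\le0.$$

*Proof of Theorem 10.* For every pivot $u$, add to (1) the quantity
$$\beta^2\sum_{v,w\in N[u]}\omega_v\omega_wK_{vw}=\beta^2\Bigl\|\sum_{v\in N[u]}\omega_v\tilde e_v\Bigr\|^2\ge0.$$
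We claim that all triple sums are then nonpositive.

A triple with at most one adjacent pair has no covariance terms and no added terms, so Lemma 4 applies directly. For an induced $P_3$, the triple sum is the left side of Lemma 12. For three adjacent pairs, Lemma 4 shows that it equals the triple sum of
$$\beta^2\bigl(\omega_v\omega_wK_{vw}-2p_{vw}(x_vx_w+\mu_v\mu_wA_{vw})\bigr).$$
Here $p_{vw}\ge y_{vw}$ and $x_vx_w+\mu_v\mu_wA_{vw}\ge0$. So this expression is nonpositive by Lemma 11.

Thus $\mathbb E\,\Psi(P)\le0$ in every induced subgraph, and Lemma 3 finishes the proof. ∎

## 6 Discussion

Adding claws to fractional $P_3$-packings lowers the worst-case ratio from at least 2 to at most 1.95. Adding semidefiniteness to the standard LP lowers it to at most 1.98. We chose the constants so that the proofs can be checked by hand, and we do not expect them to be optimal.

We close with three questions.

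1. What is the exact ratio for fractional star packings? By Observation 2 and Theorem 5, it lies between 1.5 and 1.95.
2. Is the integrality gap of the standard SDP equal to the lower bound 1.5 from [6]?
3. Can a near-optimal claw cover be computed without listing the claws? For covers of $P_3$s alone, $\tilde O(|E|^{1.5})$ time suffices for fixed accuracy [7].

## A Proof of Lemma 7

Write $f=b_1$, $f'=b_2$, and $q=b_3$, and assume $f\le f'$. The left side minus the right side is
$$W=B(f,f',q)+m_1m_2\bigl(5(f+f')+10.72q-6.41\bigr)-0.3q(m_1+m_2).$$
Since $m_1,m_2\le1/2$, we have
$$\begin{aligned}\partial_qW&=-2-2(1-f)(1-f')-0.3(m_1+m_2)+10.72m_1m_2\\&\le(-8-2-1.2+10.72)\,m_1m_2\le0.\end{aligned}$$
So we may assume that $q=\max\{0,\,0.975-f-f'\}$.

**Case 1: $f'\le1/2$.** Put $S=f+f'$, so that $ff'\le S^2/4$. If $S\le0.975$, then $S=0.975-q$, and (2) gives
$$\begin{aligned}W&=-0.9+1.7qS+ff'(3.465+3.72q)\\&\le-0.0765+0.8524q-2.647q^2+0.93q^3.\end{aligned}$$
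For $q\le1/4$, the cubic is at most $-0.0765+0.8524q-2.414q^2$, which has negative discriminant. On $[1/4,1]$ the cubic decreases, because its derivative is convex and negative at both ends. So $W<0$.

If $0.975\le S\le1$, then $q=0$ and $W\le3-4S+S^2(5S-1.41)/4$. This bound decreases in $S$ and is negative at $S=0.975$.

**Case 2: $f>1/2$.** Now $q=0$. With $S=m_1+m_2<1$, we have
$$W=m_1m_2(8.59-5S)-S\le\tfrac S4\bigl(S(8.59-5S)-4\bigr)\le0,$$
since $S(8.59-5S)\le8.59^2/20<4$.

**Case 3: $f\le1/2<f'$.** Put $r=1-f'<1/2$ and $\delta=r-f$. The quadratic
$$W_0(f)=-0.9+4.84f-6.535f^2$$
has negative discriminant, so it is always negative.

Suppose first that $\delta\le0.025$. Then $q=0$ and
$$W=-1+5f-6.41f^2+\delta D-5f\delta^2,\qquad D=4-6.41f-5f^2.$$
If $D\ge0$, then $\delta D\le0.025D$, which gives $W\le W_0(f)<0$. If $D<0$, then $f>0.45$ and $D\ge-0.455$. In this case $-1+5f-6.41f^2<-0.048$, whereas $\delta D-5f\delta^2\le D^2/(20f)<0.024$.

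Now suppose that $\delta\ge0.025$. Then $q=r-f-0.025$ and
$$W=-0.9+5f-6.535fr+q(2-2.3r-0.3f+7.72fr).$$
Keep $r$ fixed and let $q$ vary with $f$. For $f\le0.3$ we have $q\le r$ and $q-f\ge r-0.625$, so
$$\frac{dW}{df}=3-4.235r+0.3f-0.3q+7.72r(q-f)\ge3-9.36r+7.72r^2>0.$$
We may thus increase $f$ until $q=0$, which was treated above, or until $f\ge0.3$. For $f\ge0.3$, substituting $r=f+q+0.025$ in the term $6.535fr$ gives
$$W\le W_0(f)+q(2-6.835f-2.3r+7.72fr).$$
The last bracket increases in $r$, so it is at most $0.85-2.975f<0$. ∎

## B Proofs for the SDP

Write $x,y,\mu,s,\omega$ for the values at $v$, and use primes for the values at $w$. Write $t=y_{vw}$, $K=t-yy'$, and $A=A_{vw}$. We use that $\rho\le\arcsin\rho\le\frac\pi2\rho$ for $\rho\in[0,1]$.

### B.1 Proof of Lemma 11

The right side is nonnegative, so assume $K>0$. Then $ss'>0$ and $A\ge\frac2\pi K/(ss')$.

The AM–GM inequality gives $(a+a')^3\ge\frac{27}4a^2a'$ for $a,a'\ge0$. Applying it to $t=K+yy'$ and to $xx'+\mu\mu'A$, we obtain
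$$\bigl(2t(xx'+\mu\mu'A)\bigr)^3\ge\frac{729}\pi\,K^3\cdot\frac{yx^2\mu}{s}\cdot\frac{y'x'^2\mu'}{s'}.$$
Since $729/\pi>15.2^2$, it suffices to prove that $\omega^3s\le15.2\,yx^2\mu$.

For $y\le1/2$, this follows from $xys\le0.2375$. Indeed, $xy\le2/9$ if $y\le1/3$, and $xys\le\frac14\cdot\frac{\sqrt8}3<0.236$ if $y\ge1/3$.

For $y\ge1/2$, it follows from $(1+2y)^3s\le15y$. To see this, note that $4s\le5-3y$ by the Cauchy–Schwarz inequality. With $y=\frac12+\delta$, we have
$$60y-(1+2y)^3(5-3y)=2-12\delta^2+44\delta^3+24\delta^4.$$
This is positive, since $12\delta^2<2$ for $\delta\le1/3$ and $12\delta^2\le44\delta^3$ for $\delta\ge1/3$. ∎

### B.2 Proof of Lemma 12

Whenever $s>0$, we have $\mu/s\le1/\sqrt3$. So the term $(1+2\beta t)\mu\mu'A$ is at most $K$ if $K\ge0$. If $K\le0$, it is at most $0.6\mu\mu'K$, because $ss'\le1$ and $2/\pi>0.6$.

Substituting these bounds gives an upper bound $U$ for the left side that is continuous and piecewise linear in $t$. Its slopes are at most $-2\beta+2\beta^2\le0$. The SDP constraints give $t\ge\max\{0,\,y+y'-1\}$, so we may assume equality. Then $K\le0$ and
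$$U=B(\beta x,\beta x',\beta t)+\beta^2KH,\qquad H=\omega\omega'+0.6\mu\mu'.$$

**Case 1: $y+y'\ge1$.** Here $t=1-x-x'$ and $K=-xx'$. By (2),
$$U=-0.96+\beta^2(F+0.02\,txx'),\qquad F=xx'(5-H)+2t(x+x'-xx').$$
We have $txx'\le1/27$ and $0.9801\cdot(0.9785+0.00075)<0.96$. So it suffices to prove $F\le0.9785$. Assume $x\le x'$.

*Suppose that $x'\le1/2$.* Then $H\ge4.6\,\Pi$ for $\Pi=xx'$, so
$$F\le5\Pi-4.6\Pi^2+2t(1-t-\Pi).$$
For fixed $t$, this bound increases in $\Pi\le1/4$. With $r=(1-t)/2$ we have $\Pi\le r^2$, and hence
$$F\le4r-5r^2+4r^3-4.6r^4.$$
At $r=1/2$ this polynomial has value $0.9625$ and derivative $-0.3$. Its second derivative is less than $-7$ everywhere. For $r=\frac12-\delta$ we get $F\le0.9625+0.3\delta-3.5\delta^2<0.97$.

*Suppose that $x'\ge1/2$.* Put $r=1-x'$, so that $x\le r\le1/2$. Then
$$F=5x(1-r)+2(r-x)(1-r+xr)-x^2r(1-r)\bigl(4(3-2x)(1-r)+0.6\bigr).$$
Its derivative satisfies
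$$\begin{aligned}\partial_xF&=3(1-r)-2xr+2(r-x)r-r(1-r)\bigl(24x(1-x)(1-r)+1.2x\bigr)\\&\ge3(1-r)-\tfrac12-\tfrac14\bigl(6(1-r)+0.6\bigr)>0.\end{aligned}$$
So we may take $x=r=\frac12-\delta$. With $\Pi=\frac14-\delta^2$, we have
$$F=5\Pi-4\Pi^2(1-\delta-2\delta^2)-0.6\,\Pi x^2.$$
Now $4\Pi^2\ge\frac14-2\delta^2$ and $1-\delta-2\delta^2\ge0$. Their product is therefore at least $\frac14-\frac\delta4-2.5\delta^2$. Moreover, $\Pi x^2=\frac1{16}-\frac\delta4+\delta^3-\delta^4\ge\frac1{16}-\frac\delta4$. Hence
$$F\le0.9625+0.4\delta-2.5\delta^2\le0.9785.$$

**Case 2: $y+y'\le1$.** Here $t=0$. Assume $y\le y'$, so that $y\le1/2$. With $p=1-\beta+\beta y$ and $p'=1-\beta+\beta y'$, we have
$$U=5pp'-p-p'-\beta^2yy'H.$$
If $p'\le2/5$, then $5pp'\le2p\le p+p'$, so $U\le0$. Otherwise $5p'-1>2.5p'\ge2.5y'$. For all $y\in[0,1/2]$ we then have
$$\begin{aligned}\partial_yU&=\beta(5p'-1)-\beta^2y'\bigl((8y-12y^2)\omega'+1.2y\mu'\bigr)\\&\ge\beta y'\bigl(2.5-\tfrac43-0.3\bigr)\ge0.\end{aligned}$$
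So we may increase $y$ to $\min\{1/2,\,1-y'\}$. If $y'\ge1/2$, we arrive in Case 1. Otherwise, we exchange the roles of the two vertices and increase $y'$ to $1/2$ as well, which again leads to Case 1. ∎
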